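\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\MM{\mathbb M}
\def\HH{\mathbb H}
\def\fS{\mathfrak S}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\sa{\mathsf a}
\def\sd{\mathsf d}
\def\sw{\mathsf w}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
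\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\des}{des}

\begin{document}

\title{Equivariant gamma vectors of Coxeter permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the graded representation of a finite Coxeter group on the cohomology of its Coxeter fan is $\gamma$-positive, as conjectured for Weyl groups by Athanasiadis. Hence partitioned permutohedra of all types have nonnegative $\gamma$-vectors, which extends a theorem of Horiguchi, Masuda, Sato, Shareshian and Song. In the classical types we give explicit positive formulas.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Horiguchi, Masuda, Sato, Shareshian and Song computed the $\gamma$-vectors of partitioned permutohedra in \cite{HMSSS} and found them to be nonnegative. We extend this positivity from symmetric groups to all finite Coxeter groups, and from the invariants of parabolic subgroups to all isotypic components. In doing so we prove a conjecture of Athanasiadis from \cite{Ath1}.

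Let $W$ be a finite Coxeter group of rank $n$, acting on its Euclidean reflection representation $V$, with simple roots $\alpha_i$ and simple reflections $s_i$ ($i\in I$). Choose $p\in V$ with $\langle\alpha_i,p\rangle>0$ for all $i$. The {\it $W$-permutohedron} $P_W$ is the convex hull of $Wp$. For $K\subseteq I$, let $W_K=\langle s_k\mid k\in K\rangle$ and define the {\it partitioned $W$-permutohedron}
$$
P_W(K)\coloneqq\{v\in P_W\mid\langle\alpha_k,v\rangle\geq0\text{ for all }k\in K\}.
$$
These polytopes are the partitioned weight polytopes of \cite{HMSS}. If $P_W(K)$ has $f_i$ faces of dimension $i$, then its $h$-polynomial and its $\gamma$-vector are given by
$$
h_{P_W(K)}(t)\coloneqq\sum_{i=0}^nf_i(t-1)^i=\sum_{j=0}^{\lfloor n/2\rfloor}\gamma_{W,j,K}\,t^j(1+t)^{n-2j}.
$$
The main theorem of \cite{HMSSS} concerns symmetric groups. It identifies $\gamma_{W,j,K}$ with the number of shortest coset representatives for $W_K$ that have $j$ descents, no double descent and no final descent. The case $K=\emptyset$ is due to Foata and Sch\"utzenberger \cite{FS}.

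Let $H_W=\bigoplus_{j=0}^nH_W^j$ be the cohomology ring of the normal fan of $P_W$ (see Section \ref{prelim}). For a Weyl group, $H_W^j$ is the $W$-module $H^{2j}(X_W;\R)$, where $X_W$ is the toric variety of the Weyl chambers. Its character was determined in \cite{DL,Procesi,Ste1}. Since $H^j_W\cong H^{n-j}_W$, there are unique virtual $W$-modules $\Gamma_j(W)$ such that
$$
\sum_{j=0}^nH_W^j\,t^j=\sum_{j=0}^{\lfloor n/2\rfloor}\Gamma_j(W)\,t^j(1+t)^{n-2j}.
$$
Call a virtual module {\it effective} if it is the class of a module.

\begin{theorem}\label{thm:intro}
For every finite Coxeter group $W$ and every $j$, the virtual module $\Gamma_j(W)$ is effective.
\end{theorem}

In the language of Shareshian and Wachs \cite{SW2}, every Coxeter complex exhibits the equivariant Gal phenomenon. Athanasiadis conjectured this for crystallographic $W$ in \cite[Section 5]{Ath1}. In type $A$ it follows from an identity of Gessel (see \cite[Theorem 7.3]{SW1}, \cite{SW2} and \cite[Corollary 2.41]{Ath1}), and Athanasiadis proved it in type $B$ in \cite{Ath2}. We know of no earlier proof for the family $D_n$ or for $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$. The inequalities $\dim\Gamma_j(W)\geq0$ are known in all types; see \cite[Theorem 1.2]{Ste2}.

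\begin{corollary}\label{cor}
For every subgroup $G$ of $W$, the polynomial $\sum_j\dim(H_W^j)^G\,t^j$ is a nonnegative combination of the polynomials $t^j(1+t)^{n-2j}$. In particular,
$$
\gamma_{W,j,K}=\dim\Gamma_j(W)^{W_K}\geq0\qquad\text{for all $W$, $j$ and $K$.}
$$
\end{corollary}

In type $B$ we obtain a formula of the same kind as that of \cite{HMSSS}. View $B_n$ as the group of permutations $w$ of $\{-n,\ldots,n\}$ with $w(-i)=-w(i)$. Take $I=\{0,\ldots,n-1\}$, where $s_0$ exchanges $1$ and $-1$, and $s_k$ exchanges $k$ and $k+1$ for $k\geq1$. The shortest representatives of the cosets $W_Kw$ form the set
$$
W^K\coloneqq\{w\in B_n\mid w^{-1}(k)<w^{-1}(k+1)\text{ for all }k\in K\}.
$$
Let $\des(w)$ count the $i\in I$ with $w(i)>w(i+1)$. Put $w(n+1)=-\infty$ and call $i\in\{1,\ldots,n\}$ a {\it fall} of $w$ if $w(i-1)>w(i)>w(i+1)$. Thus a fall records a double descent or a final descent. A fall $i$ is {\it permitted} if $w(1),\ldots,w(i)>0>w(i+1)$. Let $\widehat{W^K}$ consist of the $w\in W^K$ all of whose falls are permitted.

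\begin{theorem}\label{thm:B}
For $W=B_n$ and every $K\subseteq I$,
$$
h_{P_W(K)}(t)=\sum_{w\in\widehat{W^K}}t^{\des(w)}(1+t)^{n-2\des(w)}.
$$
\end{theorem}

\begin{remark}
For $n-2j\leq2$ our proof of Theorem \ref{thm:intro} is independent of the type. The remaining cases use the classification of finite Coxeter groups, but no character tables or machine computation. In the exceptional types we prove positivity without giving a counting formula.
\end{remark}

Section \ref{main} divides Theorem \ref{thm:intro} into three propositions. They are proved in Sections \ref{clifford}--\ref{classical} and combined in Section \ref{proof}. In Section \ref{relation} we recover the formula of \cite{HMSSS} and prove Theorem \ref{thm:B}.

\section{Preliminaries}\label{prelim}

All representations are real. We write $\varpi_i$ ($i\in I$) for the basis of $V$ dual to the simple roots and $V_J$ for the span of $\{\alpha_j\mid j\in J\}$. Outside Section \ref{relation} we take $I=\{1,\ldots,n\}$.

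\subsection{The cohomology of the Coxeter fan}
The normal fan of $P_W$ is the {\it Coxeter fan}, cut out by the reflecting hyperplanes. Let $R_W$ be the ring of continuous functions on $V$ that are polynomial on each cone. For $\rho\in\bigcup_iW\varpi_i$, let $\chi_\rho\in R_W$ be the piecewise linear function that is $1$ at $\rho$ and vanishes on all other rays. These functions identify $R_W$ with the Stanley--Reisner ring of the Coxeter complex. It is free over the ring $\Sym V^*$ of global polynomials, and we set
$$
H_W\coloneqq R_W/V^*R_W,\qquad h_W(t)\coloneqq\sum_jH_W^j\,t^j.
$$
Then $R_W\cong H_W\otimes\Sym V^*$ as graded $W$-modules. Sorting monomials by support shows that $R_W$ has graded character $\sum_{J\subseteq I}(t/(1-t))^{n-|J|}\Ind_{W_J}^W1$. Multiplying by $\det(1-tw\mid V)$ gives the known formula (see \cite{DL,Ste1})
\begin{equation}\label{char}
h_W(t)=\sum_{J\subseteq I}t^{n-|J|}\Ind_{W_J}^W\sum_{k\geq0}(-t)^k\Lambda^kV_J.
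\end{equation}

\subsection{Partitioned permutohedra}
The next lemma is the numerical form of the ring isomorphisms studied in \cite{HMSS,GHL}. We give a proof valid in all types.

\begin{lemma}\label{fixed}
We have $h_{P_W(K)}(t)=\sum_j\dim(H_W^j)^{W_K}t^j$. For $K=I$ this polynomial is $(1+t)^n$.
\end{lemma}

\begin{proof}
A face $F$ of $P_W$ has vertex set $wW_Jp$ for some $w$ and $J$. It is parallel to $V_F\coloneqq wV_J$. Let $b_F$ be its barycenter. A root in $V_F$ is orthogonal to $b_F$. Any other root has inner product of constant nonzero sign with the points of $F$, because $W_J$ preserves the signs of the roots outside $V_J$. Hence $F$ meets $P_W(K)$ if and only if $b_F\in P_W(K)$, and this holds for exactly one face in each $W_K$-orbit.

For such a face, set $K_F=\{k\in K\mid\langle\alpha_k,b_F\rangle=0\}$. Among the walls $\alpha_k^\perp$ with $k\in K$, exactly those with $k\in K_F$ meet $F$, and they cut it transversally at $b_F$. Grouping the open faces of $P_W(K)$ by the open face of $P_W$ containing them, we get
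\begin{equation}\label{faces}
h_{P_W(K)}(t)=\sum_Ft^{|K_F|}(t-1)^{\dim F-|K_F|}.
\end{equation}
The stabilizer of $F$ in $W_K$ is $W_{K_F}$. Its invariants in $\Lambda V_F$ form the exterior algebra of its fixed space in $V_F$. So \eqref{char} gives
$$
\sum_j\dim(H_W^j)^{W_K}t^j=\sum_Ft^{n-\dim F}(1-t)^{\dim F-|K_F|}=t^nh_{P_W(K)}(1/t).
$$
The left side is palindromic, and the first claim follows. If $K=I$, then \eqref{faces} is $\sum_{J\subseteq I}t^{|J|}$.
\end{proof}

\subsection{Lefschetz modules}
Let $M=\bigoplus_{j=0}^dM^j$ be a finite-dimensional graded module over the polynomial ring $\R[\omega_1,\ldots,\omega_n]$, where $\deg\omega_i=1$. We allow $M^0=0$. Let $Q$ be a nondegenerate symmetric bilinear form on $M$ for which each $\omega_i$ is self-adjoint and $Q(M^j,M^k)=0$ unless $j+k=d$. We call $M$ a {\it Lefschetz module of degree $d$} if, for all $\ell=\sum_ia_i\omega_i$ with every $a_i>0$ and all $j\leq d/2$,
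\begin{itemize}
\item the map $\ell^{d-2j}\colon M^j\to M^{d-j}$ is bijective, and
\item the form $(-1)^jQ(\xi,\ell^{d-2j}\eta)$ is positive definite on the space $M^j\cap\ker\ell^{d-2j+1}$ of {\it primitive} elements.
\end{itemize}
We then define $\gamma_j(M)$ by $\sum_j\dim M^j\,t^j=\sum_j\gamma_j(M)t^j(1+t)^{d-2j}$.

\begin{theorem}[\cite{CKS,AHL}]\label{descent}
Let $M$ be a Lefschetz module of degree $d$ and let $\omega$ be one of the $\omega_i$.
\begin{enumerate}
\item With the form $Q(\xi,\omega\eta)$, the quotient $M/\ker\omega$ is a Lefschetz module of degree $d-1$.
\item With the form $Q$, the subquotient $\ker\omega/(\ker\omega\cap\omega M)$ is a Lefschetz module of degree $d$.
\end{enumerate}
\end{theorem}

Part (1) is the Descent Lemma of Cattani, Kaplan and Schmid \cite[Lemma 1.16]{CKS}, in the form given in \cite[Theorem 3.2]{Cattani}. Part (2) is the case $k=0$ of \cite[Corollary 1.11]{AHL}, applied to the subalgebra generated by $\omega$.

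\begin{definition}
Fix a positive definite symmetric real matrix $(g_{ik})$ and put $\theta_i=\sum_kg_{ik}\omega_k$. A Lefschetz module $M$ is {\it admissible} if $\omega_i\theta_iM=0$ for all $i$.
\end{definition}

For $v\in V$, let $v^+$ be the dominant point of $Wv$. We let $\omega_i$ act on $H_W$ as multiplication by the $W$-invariant function $v\mapsto\langle\varpi_i,v^+\rangle$, and we take $g_{ik}=\langle\alpha_i,\alpha_k\rangle$. The quadratic relations in the next lemma go back to Klyachko \cite{Klyachko}.

\begin{lemma}\label{isotypic}
Every isotypic component of $H_W$ is an admissible Lefschetz module of degree $n$.
\end{lemma}

\begin{proof}
If all $a_i>0$, then $\sum a_i\omega_i$ is the support function of the $W$-permutohedron of $\sum a_i\varpi_i$. By the hard Lefschetz theorem and the Hodge--Riemann relations for simple polytopes \cite{McMullen} (see also \cite{Karu}), the ring $H_W$ with its Poincar\'e pairing is a Lefschetz module. The pairing is $W$-invariant, since $H_W^n$ is spanned by $(\sum\omega_i)^n$. So the isotypic components are mutually orthogonal submodules, and each is a Lefschetz module.

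We have $\theta_i(v)=\langle\alpha_i,v^+\rangle$, so $\theta_i=\sum_{\rho\in W\varpi_i}\chi_\rho$. On the support of such a $\chi_\rho$, the function $\omega_i$ equals $\langle\rho,\cdot\rangle$. Therefore $\omega_i\theta_i=\sum_\rho\langle\rho,\cdot\rangle\chi_\rho\in V^*R_W$.
\end{proof}

\section{Main theorem}\label{main}

We restate Theorem \ref{thm:intro} in terms of multiplicities.

\begin{theorem}\label{thm:main}
Let $W$ be a finite Coxeter group of rank $n$ and let $E$ be an irreducible $W$-module. There are nonnegative integers $\gamma_{E,j}$ such that
$$
\sum_{j=0}^n[H_W^j:E]\,t^j=\sum_{j=0}^{\lfloor n/2\rfloor}\gamma_{E,j}\,t^j(1+t)^{n-2j}.
$$
\end{theorem}

The proof rests on the following three statements.

\begin{proposition}\label{prop:top}
For every $W$, if $0\leq n-2j\leq2$ then $\Gamma_j(W)$ is effective.
\end{proposition}

\begin{proposition}\label{prop:E}
If $W$ has type $E_6$, $E_7$ or $E_8$, then $\Gamma_2(W)$ is effective.
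\end{proposition}

\begin{proposition}\label{prop:classical}
If $W$ has type $A$, $B$ or $D$, then every $\Gamma_j(W)$ is effective.
\end{proposition}

For $n=2j$, Proposition \ref{prop:top} is an equivariant Charney--Davis inequality. On the level of dimensions, Leung and Reiner \cite{LR} proved this inequality for locally convex rational fans, using the signature theorem. In Proposition \ref{prop:classical} only type $D$ is new.

\begin{example}
Let $\{\lambda;\mu\}$ be the restriction to $D_4$ of the irreducible $B_4$-module indexed by $(\lambda,\mu)$. Formula \eqref{typeD} below gives
\begin{align*}
\Gamma_1(D_4)&=2\{31;\emptyset\}+\{22;\emptyset\}+2\{2;2\}+3\{3;1\}+\{21;1\},\\
\Gamma_2(D_4)&=\{22;\emptyset\}+\{11;2\}+\{21;1\}.
\end{align*}
The dimensions are $40$ and $16$. This agrees with the Eulerian polynomial of $D_4$, which is
$$
1+44t+102t^2+44t^3+t^4=(1+t)^4+40t(1+t)^2+16t^2.
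$$
\end{example}

\section{Clifford complexes}\label{clifford}

A quadratic form that annihilates a module gives rise to a complex, by means of its Clifford algebra. This construction is familiar from the theory of modules over quadrics \cite{BEH}. We prove two vanishing results for these complexes.

For a Euclidean space $U$, let $\Cl(U)$ be the Clifford algebra with $v^2=\langle v,v\rangle$. Declare the ordered monomials in an orthonormal basis of $U$ to be orthonormal. Then left multiplication by any $v\in U$ is self-adjoint. If $M$ is a Lefschetz module, then so is $M\otimes\Cl(U)$, with the grading coming from $M$ and with the product form, which we again call $Q$.

\begin{lemma}\label{vanishing}
Let $M$ be a Lefschetz module of degree $d$. Let $v_1,\ldots,v_n\in U$ be linearly independent and suppose that $\sum_{i,k}\langle v_i,v_k\rangle\omega_i\omega_k$ annihilates $M$. Then
$$
D=\sum_i\omega_i\otimes v_i
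$$
is a $Q$-self-adjoint differential on $\MM=M\otimes\Cl(U)$. Its cohomology vanishes outside degree $d/2$, and $Q$ induces a definite form on the cohomology in degree $d/2$.
\end{lemma}

The first two paragraphs of the proof adapt the argument of Deligne and Saito for differentials on polarized Hodge--Lefschetz modules (see \cite[Section 4]{GN}).

\begin{proof}
It is immediate that $D$ is self-adjoint and that $D^2=0$. Extend $e=\sum_i\omega_i$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ on $\MM$, with $h=2j-d$ on $\MM^j$. Let $\sw$ be the action of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in SL_2(\R)$. If $\xi\in\MM^j$ is primitive and $k=d-2j$, then
$$
\sw\frac{e^a\xi}{a!}=(-1)^a\frac{e^{k-a}\xi}{(k-a)!}\qquad(0\leq a\leq k).
$$
By the primitive decomposition, $(\xi,\eta)\coloneqq(-1)^{\deg\xi}Q(\xi,\sw\eta)$ is therefore a positive definite inner product. For this inner product, a $Q$-self-adjoint operator $T$ of degree one has adjoint $T^*=-\sw^{-1}T\sw$. In particular, $e^*=f$.

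Since $[e,D]=0$ and $[h,D]=2D$, there is an $SL_2(\R)$-equivariant linear map $\pi\colon\mathfrak{sl}_2\to\End(\MM)$ with $\pi(e)=D$. It satisfies $\pi(f)=-\sw^{-1}D\sw=D^*$. The operator $D'\coloneqq\pi(h)=[D,f]=[e,D^*]$ satisfies $(D')^*=D'$. For all $z\in\R$, the operator
$$
\exp(zf)D\exp(-zf)=D-zD'-z^2D^*
$$
has square zero. The coefficient of $z^2$ gives $(D')^2=DD^*+D^*D$. So $D'$ vanishes on the harmonic space $\mathcal K=\ker D\cap\ker D^*$. Thus $\mathcal K$ is the common kernel of $\pi(\mathfrak{sl}_2)$, and is an $\mathfrak{sl}_2$-submodule of $\MM$.

Now choose $v\in U$ with $2\langle v,v_i\rangle=1$ for all $i$. Then $Dv+vD=e$, so $e\mathcal K\subseteq\mathcal K\cap\operatorname{im}D=0$. Hence $\mathcal K$ consists of primitive elements of degree $d/2$, and $Q$ is definite on it. As $\mathcal K$ maps isomorphically onto the cohomology, the lemma follows.
\end{proof}

Next we allow complex quadratic forms. Let $M$ be a subquotient of an admissible Lefschetz module. For $c\in\C^n$, set
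$$
\kappa_c=\sum_ic_i\omega_i\theta_i.
$$
Let $\Cl(\kappa_c)$ be the $\C$-algebra generated by $\varepsilon_1,\ldots,\varepsilon_n$ subject to $(\sum a_i\varepsilon_i)^2=\kappa_c(a)$ for $a\in\C^n$. Write $C(M,c)$ for the complex $M\otimes\Cl(\kappa_c)$ with differential $\sum\omega_i\otimes\varepsilon_i$. It is an exact functor of $M$. Define
$$
Z^j(M)\coloneqq\{c\in\C^n\mid H^j(C(M,c))\neq0\}.
$$

\begin{lemma}\label{cylinder}
The set $Z^j(M)$ is Zariski closed and stable under nonzero scalars. If $\omega_iM=0$ or $\theta_iM=0$, then each of its irreducible components is stable under all translations in the $i$th coordinate.
\end{lemma}

\begin{proof}
Let $\psi_k$ and $\psi_k^*$ denote exterior multiplication and contraction by the $k$th basis vector on $\Lambda\C^n$. Write $\kappa_c=\sum_k\omega_kl_k$ in any way, with linear forms $l_k=\sum_rb_{kr}\omega_r$. The rule $\varepsilon_r\mapsto\psi_r+\sum_kb_{kr}\psi_k^*$ makes $\Lambda\C^n$ a $\Cl(\kappa_c)$-module. This module is generated by $1$ and has dimension $2^n$, so it is free of rank one. Hence
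\begin{equation}\label{model}
C(M,c)\cong\Big(M\otimes\Lambda\C^n,\ \sum_k(\omega_k\otimes\psi_k+l_k\otimes\psi_k^*)\Big).
\end{equation}
With $l_k=c_k\theta_k$, the differential depends polynomially on $c$, so $Z^j(M)$ is closed. Rescaling the $\varepsilon_i$ shows that it is stable under nonzero scalars.

Adding $s$ to $c_i$ adds $s\omega_i\theta_i$ to $\kappa_c$. We can account for this either by adding $s\theta_i$ to $l_i$ or by adding $sg_{ik}\omega_i$ to every $l_k$. Under our hypothesis, one of the two choices leaves the differential in \eqref{model} unchanged. So $Z^j(M)$ is stable under these translations. They form a connected group, and therefore preserve each component.
\end{proof}

\begin{proposition}\label{codim}
If $M$ is an admissible Lefschetz module of degree $d$, then every irreducible component of $Z^j(M)$ has codimension at least $d-2j$ in $\C^n$.
\end{proposition}

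\begin{proof}
We use induction on $\dim M$, for all $d$ and $j$ at once. Suppose that $Z$ is a component of $Z^j(M)$ of codimension less than $d-2j$. In particular, $j<d/2$. Fix $i$ and write $\omega=\omega_i$. We claim that $Z$ is stable under translations in the $i$th coordinate.

If $\omega M=0$, this is Lemma \ref{cylinder}, so assume that $\omega M\neq0$. By Theorem \ref{descent}(1), each $M_k\coloneqq M/\ker\omega^k$ is an admissible Lefschetz module of degree $d-k$. Let $N_k$ be the admissible Lefschetz module of degree $d-k$ obtained by applying Theorem \ref{descent}(2) to $M_k$. Multiplication by $\omega^k$ is an isomorphism of degree $k$ from $N_k$ onto
$$
(\ker\omega\cap\omega^kM)/(\ker\omega\cap\omega^{k+1}M).
$$
These are the quotients of a finite filtration of $\ker\omega$. The long exact sequences in cohomology now give
$$
Z^j(M)\subseteq Z^j(M_1)\cup\bigcup_{k\geq0}Z^{j-k}(N_k).
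$$
Since $0\neq\ker\omega\neq M$, the inductive hypothesis applies to $M_1$ and to every $N_k$. The set $Z^{j-k}(N_k)$ has codimension at least $d-2j+k$, so it cannot contain $Z$. Thus $Z\subseteq Z^j(M_1)$. The latter set has codimension at least $d-1-2j$, so $Z$ is one of its irreducible components. But $\omega_i\theta_iM=0$ means that $\theta_iM_1=0$. The claim follows from Lemma \ref{cylinder} applied to $M_1$.

As $i$ was arbitrary, $Z=\C^n$. However, $\kappa_{(1,\ldots,1)}=\sum g_{ik}\omega_i\omega_k$ is positive definite, so $(1,\ldots,1)\notin Z^j(M)$ by Lemma \ref{vanishing}. This is a contradiction.
\end{proof}

\section{The last two coefficients}\label{last}

We turn Proposition \ref{codim} into inequalities by means of a linear complex of vector bundles on a projective space. This follows the way in which Lazarsfeld and Popa \cite{LP} obtain inequalities for Hodge numbers from generic vanishing.

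\begin{theorem}\label{thm:lefschetz}
If $M$ is an admissible Lefschetz module of degree $2m\geq2$, then $\gamma_m(M)\geq0$ and $\gamma_{m-1}(M)\geq0$.
\end{theorem}

\begin{proof}
In the identity $\sum_y\dim M^{m+y}\,t^y=\sum_r\gamma_{m-r}(M)(t+2+t^{-1})^r$, put $t=-\exp(s)$ and compare the coefficients of $1$, $s$ and $s^2$. We obtain
\begin{equation}\label{euler}
\begin{split}
\gamma_m(M)&=\sum_y(-1)^y\dim M^{m+y},\\
-\gamma_{m-1}(M)&=\sum_y(-1)^y\frac{y(y+1)}2\dim M^{m+y}.
\end{split}
\end{equation}
By Lemma \ref{vanishing}, the first equation says that $2^n\gamma_m(M)$ is the dimension of $H^m(C(M,(1,\ldots,1)))$. It remains to treat $\gamma_{m-1}(M)$.

\smallskip\noindent
\textbf{Step 1: a complex on $\PP^2$.}
For $c^0,c^1,c^2\in\C^n$ and $z=[z_0:z_1:z_2]$, put $c(z)=\sum_az_a^2c^a$. For fixed $z$, the map $(c^0,c^1,c^2)\mapsto c(z)$ is linear and surjective. By Proposition \ref{codim}, the condition $c(z)\in Z^j(M)$ thus defines a closed subset of codimension at least $2(m-j)$ in $\PP^2\times(\C^n)^3$. So for a generic triple, the condition holds for only finitely many $z$ when $j=m-1$, and for no $z$ when $j\leq m-2$. The real triples for which all $\kappa_{c^a}$ are positive definite form a nonempty open subset of $(\R^n)^3$, which is Zariski dense. We fix a generic triple in this subset.

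Let $U$ be the orthogonal sum of the three Euclidean spaces $(\R^n,\kappa_{c^a})$, with standard bases $\varepsilon_i^a$. On $\MM=M\otimes\Cl(U)$ consider
$$
D_z=\sum_i\omega_i\otimes v_i(z),\qquad v_i(z)=\sum_az_a\varepsilon_i^a.
$$
Then $D_z^2=\kappa_{c(z)}=0$ on $\MM$. Thus $D_z$ defines a complex $\cF$ of vector bundles on the scheme $\PP^2_\R$, with $\cF^y=\MM^{m+y}\otimes\cO(y)$. The form $Q$ identifies $\cF$ with its dual.

At a complex point $z$, the vectors $v_i(z)$ are linearly independent. They generate a subalgebra $\Cl(\kappa_{c(z)})$ of $\Cl(U)\otimes\C$, over which the whole algebra is a free left module. So the fiber of $\cF$ at $z$ is a direct sum of copies of $C(M,c(z))$, shifted by $m$. By our choice of triple and by self-duality, all fibers are exact in degrees $|y|\geq2$, and all but finitely many are exact in degrees $y=\pm1$.

\smallskip\noindent
\textbf{Step 2: restriction to a line.}
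Choose a real line $L$ that avoids these finitely many points. Then $\cF|_L$ is quasi-isomorphic to a vector bundle $\cE$ in degree $0$, whose fiber at $z$ is $H^m(\MM,D_z)$. The form $Q$ induces a nondegenerate pairing $\cE\otimes\cE\to\cO_L$. By Lemma \ref{vanishing}, this pairing is definite at every real point.

If $\xi$ is a real section of $\cE(-1)$, then $Q(\xi,\xi)\in H^0(L,\cO(-2))=0$. So $\xi$ vanishes at all real points, and $\xi=0$. Serre duality gives $H^1(L,\cE(-1))=0$, and hence
\begin{equation}\label{line}
H^i(L,\cE(k))=0\qquad\text{for $i\geq1$ and $k\geq-1$.}
\end{equation}

\smallskip\noindent
\textbf{Step 3: hypercohomology.}
Write $\HH^i(k)=\HH^i(\PP^2,\cF(k))$ and let $i\geq2$. By \eqref{line} and the exact sequence
$$
H^{i-1}(L,\cE(k))\to\HH^i(k-1)\to\HH^i(k),
$$
the second map is injective for $k\geq-1$. For large $k$, the space $\HH^i(k)$ consists of the sections of the $i$th cohomology sheaf of $\cF(k)$, which is zero by Step 1. Therefore $\HH^i(k)=0$ for all $i\geq2$ and $k\geq-2$. By Serre duality, $\HH^i(-1)\cong\HH^{2-i}(-2)^*=0$ for $i\leq0$. So $\HH^i(-1)=0$ for all $i\neq1$. Since $\chi(\cO(y-1))=y(y+1)/2$, the second equation in \eqref{euler} yields
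$$
2^{3n}\gamma_{m-1}(M)=-\chi(\cF(-1))=\dim\HH^1(-1)\geq0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:top}]
For even $n$, apply Theorem \ref{thm:lefschetz} to the isotypic components of $H_W$, using Lemma \ref{isotypic}. For odd $n$, we have $n-2j=1$. By \eqref{char}, $h_{W\times A_1}(t)=(1+t)h_W(t)$, with $A_1$ acting trivially. So $\Gamma_j(W)$ is the restriction of $\Gamma_j(W\times A_1)$, which is effective by the even case.
\end{proof}

\section{The second coefficient in type $E$}\label{typeE}

In this section $W$ has type $E_n$ with $6\leq n\leq8$, and roots have squared length $2$. The Dynkin diagram is the path $1,3,4,\ldots,n$ with the node $2$ attached to $4$.

Fix a nontrivial irreducible $W$-module $Y$. Let $Y_i$ and $Y_{ij}$ be the subspaces fixed by $W_{I\setminus\{i\}}$ and $W_{I\setminus\{i,j\}}$. For $i\neq j$ we have $Y_i\cap Y_j=Y^W=0$. Set
$$
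a_i=\dim Y_i,\qquad b_{ij}=b_{ji}=\dim Y_{ij}/(Y_i\oplus Y_j).
$$
For an ordered pair $(l,k)$ of adjacent nodes, let $C(l,k)$ be the component of $I\setminus\{l\}$ containing $k$, and put
$$
d(l,k)=\dim\Hom_{W_{I\setminus\{l\}}}(V_{C(l,k)},Y).
$$
Write $\langle X\rangle=\dim\Hom_W(X,Y)$, extended linearly to virtual modules. By \eqref{char} and Frobenius reciprocity,
\begin{align*}
\langle H_W^1\rangle&=\sum_ia_i-\langle V\rangle,\\
\langle H_W^2\rangle&=\sum_{i<j}(b_{ij}+a_i+a_j)-\sum_{(l,k)}d(l,k)+\langle\Lambda^2V\rangle.
\end{align*}
Modulo the trivial module, $\Gamma_2(W)=H_W^2-(n-2)H_W^1$. Hence
\begin{equation}\label{gamma2}
\langle\Gamma_2(W)\rangle=\sum_{i<j}b_{ij}+\sum_ia_i-\sum_{(l,k)}d(l,k)+(n-2)\langle V\rangle+\langle\Lambda^2V\rangle.
\end{equation}
To bound the numbers $d(l,k)$, we first show how to extend a copy of a reflection representation.

\begin{lemma}\label{extend}
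Let $C\subset I$ be connected with $|C|\geq2$, and let $l\notin C$ be adjacent to $k\in C$. Let $\phi\colon V_C\to Y$ be $W_C$-equivariant. If $s_l$ fixes $\phi(V_{C\setminus\{k\}})$ pointwise, then $\phi$ extends to a $W_{C\cup\{l\}}$-equivariant map $V_{C\cup\{l\}}\to Y$.
\end{lemma}

\begin{proof}
Put $y_j=\phi(\alpha_j)$ for $j\in C$, and send $\alpha_l$ to $y_l\coloneqq(s_l-1)y_k$. The extended map clearly commutes with $s_l$. If $j\in C\setminus\{k\}$, then $s_j$ commutes with $s_l$ and $(s_j-1)y_k\in\R y_j$, so $(s_j-1)y_l=0$. It remains to check that $s_ky_l=y_k+y_l$.

Choose $j\in C$ adjacent to $k$ and set $w=s_js_ks_l$. Then $ws_j=s_kw$ and $ws_k=s_lw$. Also, $wy_j=s_js_ky_j=y_k$, and so
$$
wy_k=w(s_k-1)y_j=(s_l-1)y_k=y_l.
$$
Applying $w$ to $s_jy_k=y_j+y_k$ gives the required equation.
\end{proof}

\begin{lemma}\label{bounds}
Let $l,k$ be adjacent and let $C=C(l,k)$.
\begin{enumerate}
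\item We have $d(l,k)\leq b_{kl}+a_k$.
\item Assume that $4\in C$ and $Y\not\cong V$. If $J$ consists of one node from each component of $C\setminus\{k\}$, then $d(l,k)\leq\sum_{j\in J}b_{jl}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in C$, let $\varpi_j'$ be the orthogonal projection of $\varpi_j$ to $V_C$. For $\phi\in\Hom_{W_{I\setminus\{l\}}}(V_C,Y)$ we have $\phi(\varpi_j')\in Y_{jl}$ and $(1-s_j)\phi(\varpi_j')=\phi(\alpha_j)$.

(1) If $\phi(\varpi_k')\in Y_l$, then $\phi(\alpha_k)=0$, and $\phi=0$ because $V_C$ is irreducible. So $\phi\mapsto\phi(\varpi_k')$ is an injection into $Y_{kl}/Y_l$.

(2) It suffices to show that $\phi=0$ if $\phi(\varpi_j')\in Y_j+Y_l$ for all $j\in J$. For $j\in J$, the reflections $s_j$ and $s_l$ commute, so $(1-s_l)(1-s_j)$ annihilates $Y_j+Y_l$. Thus $s_l$ fixes $\phi(\alpha_j)$. These $\alpha_j$ generate $V_{C\setminus\{k\}}$ under $W_{C\setminus\{k\}}$, which commutes with $s_l$. So Lemma \ref{extend} applies to $\phi$.

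Since $4\in C$, the complement of $C$ is a path $l=l_1,\ldots,l_r$. Put $C_p=C\cup\{l_1,\ldots,l_p\}$ and suppose that $\phi$ has been extended equivariantly to $V_{C_p}$, where $1\leq p<r$. The reflection $s_{l_{p+1}}$ fixes $\phi(V_C)$ pointwise, because the original map was $W_{I\setminus\{l\}}$-equivariant. It commutes with $W_{C_{p-1}}$, under which $V_C$ generates $V_{C_{p-1}}$. So it fixes $\phi(V_{C_{p-1}})$ pointwise, and Lemma \ref{extend} extends $\phi$ to $V_{C_{p+1}}$. In the end we obtain a $W$-map $V\to Y$, which must be zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E}]
The trivial module has multiplicity $0$ in $\Gamma_2(W)$ by Lemma \ref{fixed}. If $Y=V$, then all $a_i$ and all $2(n-1)$ numbers $d(l,k)$ equal $1$. So \eqref{gamma2} is at least $n-2(n-1)+(n-2)=0$.

Now let $Y$ be nontrivial with $Y\not\cong V$. Each edge of the diagram gives one ordered pair $(l,k)$ with $4\notin C(l,k)$, and each $k\neq4$ occurs in exactly one of these pairs. By Lemma \ref{bounds}(1), the sum of the corresponding $d(l,k)$ is at most $\sum_ia_i$ plus the sum of the $b_{ij}$ over all edges $\{i,j\}$. For the remaining ordered pairs, Lemma \ref{bounds}(2) gives the following bounds.
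$$
\begin{array}{|c|c|c|}
\hline (l,k)&J&\text{upper bound for }d(l,k)\\ \hline
(1,3)&\{4\}&b_{14}\\ \hline
(2,4)&\{1,6\}&b_{12}+b_{26}\\ \hline
(3,4)&\{2,6\}&b_{23}+b_{36}\\ \hline
(5,4)&\{2,3\}&b_{25}+b_{35}\\ \hline
(l,l-1),\ 6\leq l\leq n&\{l-2\}&b_{l-2,l}\\ \hline
\end{array}
$$
The pairs of indices in the last column are distinct, and none is an edge. Therefore $\sum d(l,k)\leq\sum_{i<j}b_{ij}+\sum_ia_i$, and \eqref{gamma2} is nonnegative.
\end{proof}

\section{Classical types}\label{classical}

Put $t=q^2$, $u=q+q^{-1}$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$, so that $u[k]=[k+1]+[k-1]$. We work with
$$
\tilde h_W\coloneqq q^{-n}h_W(q^2)=\sum_j\Gamma_j(W)u^{n-2j}.
$$
Let $\ch$ be the Frobenius characteristic. For the symmetric group $\fS_n$ it sends irreducible modules to Schur functions $s_\lambda$, and for $B_n$ to products $s_\lambda(\x)s_\mu(\y)$. It turns induction products into products, and induction from $\fS_n$ to $B_n$ into evaluation on the union $\x\y$ of the two sets of variables (see \cite[Section 2]{Ath2}). Exchanging $\x$ and $\y$ amounts to tensoring with the linear character of $B_n$ whose kernel is $D_n$, so it does not affect restriction to $D_n$.

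A subscript on a series indicates its variables. A series is {\it positive} if its coefficients in the Schur basis are polynomials in $u$ with nonnegative coefficients. Sums and products of positive series are positive.

\subsection{Some positive series}
Let $\sigma(z)=\sum_{k\geq0}h_kz^k$ be the generating function of the complete symmetric functions, and set
$$
\sa=\sum_{k\geq1}[k]h_k,\qquad\sd=1-\sum_{k\geq2}[k-1]h_k.
$$
Then $\sigma(q^{\pm1})=\sd+q^{\pm1}\sa$. From $\sigma_{\x\y}=\sigma_\x\sigma_\y$ and $q^{\pm2}=uq^{\pm1}-1$ we get
\begin{equation}\label{addition}
\sd_{\x\y}=\sd_\x\sd_\y-\sa_\x\sa_\y,\qquad\sa_{\x\y}=\sa_\x\sd_\y+\sd_\x\sa_\y+u\,\sa_\x\sa_\y.
\end{equation}

Let $\lambda$ be a nonempty skew shape. Form $\lambda+r$ by adding $r$ boxes to the right end of its top row. Form $\lambda\cdot r$ by adding a new row of $r$ boxes that begins directly above the last box of the top row. A weakly increasing row can be attached to a semistandard tableau in exactly one of these two ways, so $s_\lambda h_r=s_{\lambda+r}+s_{\lambda\cdot r}$ for $r\geq1$. Define
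$$
F_\lambda\coloneqq\frac1\sd\sum_{k\geq0}[k+1]s_{\lambda+k}.
$$

\begin{lemma}\label{ribbon}
We have $F_\lambda=s_\lambda+uF_{\lambda+1}+F_{\lambda\cdot2}$. Consequently $F_\lambda$ is positive, and
\begin{equation}\label{expansion}
F_\lambda=\sum_{k,p\geq0}\ \sum_{r_1,\ldots,r_p\geq2}u^{k+\sum_i(r_i-2)}s_{(\lambda+k)\cdot r_1\cdots r_p}.
\end{equation}
\end{lemma}

\begin{proof}
The product of $\sd$ with the right side of the recursion is
$$
s_\lambda-\sum_{r\geq1}[r-1](s_{\lambda+r}+s_{\lambda\cdot r})+u\sum_{r\geq1}[r]s_{\lambda+r}+\sum_{r\geq2}[r-1]s_{\lambda\cdot r}=\sum_{r\geq0}[r+1]s_{\lambda+r}.
$$
Iterating the recursion gives \eqref{expansion}.
\end{proof}

We will use the four series
$$
\cA=\frac\sa\sd=F_{(1)},\quad\cD=\frac1\sd=1+F_{(2)},\quad\cS=\frac{\sigma(q)\sigma(q^{-1})}\sd,\quad\cG=\sum_{b\geq2}F_{(b,b)}.
$$
For $\cA$ and $\cD$, the expansions \eqref{expansion} are Gessel's identities \cite[Theorem 7.3]{SW1}. The Cauchy identity gives $\sigma(q)\sigma(q^{-1})=\sum_{a\geq b\geq0}[a-b+1]s_{(a,b)}$, and the terms with $b=0$ sum to $\sd+u\sa$. Hence
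$$
\cS=1+u\cA+F_{(1,1)}+\cG.
$$
So all four series are positive. Moreover, $s_{(k+1,1)}=h_1h_{k+1}-h_{k+2}$ gives $F_{(1,1)}=h_1\cA-F_{(2)}$. Therefore
\begin{equation}\label{key}
\cS+\cD-h_1\cA=2+u\cA+\cG.
\end{equation}

\subsection{Types $A$ and $B$}
We rewrite the known generating functions (see \cite{DL,Ste1}) in terms of these series. Formula \eqref{char} reads
$$
\tilde h_W=\sum_Jq^{n-|J|}\Ind_{W_J}^W\det(q^{-1}-qw\mid V_J).
$$
The module $\Lambda^a\R^k$ has characteristic $h_{k-a}e_a$ for $\fS_k$ and $h_{k-a}(\x)e_a(\y)$ for $B_k$. So the characteristics of $\det(q^{-1}-qw)$ on the reflection representations of the groups $B_k$ ($k\geq0$) sum to $\sigma_\x(q^{-1})/\sigma_\y(q)$. For the groups $\fS_k$ ($k\geq1$) they sum to
$$
g=\frac{\sigma(q^{-1})/\sigma(q)-1}{q^{-1}-q}=\frac\sa{\sigma(q)},\qquad\text{and}\qquad1-qg=\frac\sd{\sigma(q)}.
$$
The subgroup $\fS_{\mu_1}\times\cdots\times\fS_{\mu_r}$ has corank $r-1$ in $\fS_n$, and $B_k\times\fS_{\mu_1}\times\cdots\times\fS_{\mu_r}$ has corank $r$ in $B_n$. Summing over $r$ and using \eqref{addition}, we find
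\begin{align}
\sum_{n\geq1}\ch\tilde h_{\fS_n}&=\frac g{1-qg}=\cA,\label{typeA}\\
\sum_{n\geq0}\ch\tilde h_{B_n}&=\frac{\sigma_\x(q^{-1})}{\sigma_\y(q)}\cdot\frac{\sigma_{\x\y}(q)}{\sd_{\x\y}}=\frac{\cS_\x\cD_\y}{1-\cA_\x\cA_\y}.\label{typeB}
\end{align}
Both series are positive.

\subsection{Type $D$}
For $n\geq2$, the group $B_n$ acts on the Coxeter fan of $D_n$, and hence on $H_{D_n}$. The next lemma is the equivariant form of a well-known relation among Eulerian polynomials (compare \cite{Ste1}).

\begin{lemma}\label{blowup}
As graded $B_n$-modules, $\tilde h_{B_n}=\tilde h_{D_n}+\Ind_{\fS_{n-1}\times B_1}^{B_n}\tilde h_{\fS_{n-1}}$, where $B_1$ acts trivially on $\tilde h_{\fS_{n-1}}$.
\end{lemma}

\begin{proof}
Let $\tau$ be the cone of the $D_n$ fan spanned by $(1,\ldots,1,\pm1)$. Its stabilizer in $B_n$ is $\fS_{n-1}\times B_1$, and its link is the Coxeter fan of $\fS_{n-1}$. Each chamber contains exactly one cone of the orbit $B_n\tau$. The $B_n$ fan is obtained by stellar subdivision of these cones at the points in the orbit of $(1,\ldots,1,0)$.

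Let $a,b$ be the Stanley--Reisner variables of the rays of $\tau$, and let $c$ be that of the new ray. Let $T$ be the graded character of $\R[a,b]\otimes R_{\fS_{n-1}}$. The subdivision removes the monomials divisible by $ab$, whose character is $t^2T$. It adds those divisible by $c$. These span $c\,\R[a,b,c]/(ab)\otimes R_{\fS_{n-1}}$, whose character is $t(1+t)T$. So the characters of $R_{B_n}$ and $R_{D_n}$ differ by $t\Ind T$. As a module for the stabilizer, $V$ is the sum of $\R a\oplus\R b$ and the reflection representation of $\fS_{n-1}$. Multiplication by $\det(1-tw\mid V)$ therefore turns $T$ into $h_{\fS_{n-1}}(t)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:D}
For $n\geq2$, $\tilde h_{D_n}$ is the restriction to $D_n$ of the graded $B_n$-module whose characteristic is the part of degree $n$ in $\x,\y$ of
\begin{equation}\label{typeD}
1+u\cA_\x+\frac{(\cS_\x-1)(\cD_\y-1)+\cG_\x+(1+u\cA_\x)(\cA_\x-h_1(\x))\cA_\y}{1-\cA_\x\cA_\y}.
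\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{blowup} and \eqref{typeA}, $\ch\tilde h_{D_n}$ is the degree $n$ part of the series obtained by subtracting $h_1(\x)\cA_{\x\y}$ from \eqref{typeB}. By \eqref{addition}, this series is
$$
\frac{\cS_\x\cD_\y-h_1(\x)(\cA_\x+\cA_\y+u\cA_\x\cA_\y)}{1-\cA_\x\cA_\y}.
$$
Write $\cS_\x\cD_\y=(\cS_\x-1)(\cD_\y-1)+\cS_\x+\cD_\y-1$. The denominator is symmetric in $\x$ and $\y$, so replacing the summand $\cD_\y$ by $\cD_\x$ does not change the restriction to $D_n$. By \eqref{key}, the numerator then becomes
$$
(\cS_\x-1)(\cD_\y-1)+\cG_\x+(1+u\cA_\x)(1-h_1(\x)\cA_\y).
$$
Finally, $1-h_1(\x)\cA_\y=(1-\cA_\x\cA_\y)+(\cA_\x-h_1(\x))\cA_\y$.
\end{proof}

The series $\cS-1$, $\cD-1$ and $\cA-h_1$ are positive, so \eqref{typeD} is positive. Together with \eqref{typeA} and \eqref{typeB}, this proves Proposition \ref{prop:classical}.

\section{Proof of Theorem \ref{thm:main}}\label{proof}

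By \eqref{char}, $\Gamma_j(W\times W')=\sum_i\Gamma_i(W)\boxtimes\Gamma_{j-i}(W')$. So we may assume that $W$ is irreducible. The module $\Gamma_0(W)$ is trivial, and \eqref{char} gives
$$
\Gamma_1(W)=\sum_{i\in I}\big(\Ind_{W_{I\setminus\{i\}}}^W1-1\big)-V.
$$
This is effective, because $V$ is irreducible, is nontrivial, and contains the vector $\varpi_1$ fixed by $W_{I\setminus\{1\}}$.

Let $j\geq2$. Proposition \ref{prop:classical} covers the types $A$, $B$ and $D$. The groups $I_2(m)$, $H_3$, $H_4$ and $F_4$ have rank at most $4$, so Proposition \ref{prop:top} covers them. For $E_6$, $E_7$ and $E_8$, the case $j=2$ is Proposition \ref{prop:E}. If $j\geq3$, then $n-2j\leq2$, and Proposition \ref{prop:top} applies again. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:intro}. Corollary \ref{cor} follows by taking invariants and applying Lemma \ref{fixed}.

\section{A relation between our theorem and the formula in type $A$}\label{relation}

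We now extract the $\gamma$-vectors of the polytopes $P_W(K)$ from \eqref{typeA} and \eqref{typeB}. Consider words $v$ in a totally ordered alphabet, with length $|v|$, monomial $\x^v$, and $\des(v)$ strict descents. The shapes in \eqref{expansion} for $\lambda=(1)$ and $\lambda=(2)$ are ribbons. Reading their rows from bottom to top gives the first two lines of the table below. The third line is a result of Shareshian and Wachs \cite[Proposition 3.3 and Theorem 3.4]{SW2}. Each series is the sum of the stated weight over the words that have no double descent and satisfy the stated condition.
$$
\begin{array}{|c|c|c|}
\hline\text{series}&\text{condition}&\text{weight}\\ \hline
\cA&|v|\geq1,\text{ no final descent}&u^{|v|-1-2\des(v)}\x^v\\ \hline
\cD-1&|v|\geq2,\text{ no initial or final descent}&u^{|v|-2-2\des(v)}\x^v\\ \hline
\cS&|v|\geq0&u^{|v|-2\des(v)}\x^v\\ \hline
\end{array}
$$
Reversing both the words and the alphabet shows that ``final'' may be replaced by ``initial'' in the first line.

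The dimension of the subspace of an $\fS_n$-module fixed by $\fS_{\mu_1}\times\cdots\times\fS_{\mu_r}$ is the coefficient of $x_1^{\mu_1}\cdots x_r^{\mu_r}$ in its characteristic. So by Lemma \ref{fixed} and \eqref{typeA}, the number $\gamma_{\fS_n,j,K}$ counts the words of content $\mu$ with $j$ descents, no double descent and no final descent. Standardizing these words gives the formula of \cite{HMSSS}, as explained in the last section of that paper. We use the same idea in type $B$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider words $v=v(1)\cdots v(n)$ of integers, with $v(0)=0$ and $v(n+1)=-\infty$. Define descents and falls as for signed permutations, so that a descent at position $0$ is counted. Call a fall $i$ permitted if $v(1),\ldots,v(i)\geq0>v(i+1)$. Give a letter $i\geq0$ the weight $x_i$ and a letter $-i<0$ the weight $y_i$.

Cut $v$ into maximal blocks of nonnegative letters and of negative letters. This factors $v$ uniquely as
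$$
v=\pi_0\,\nu_1\pi_1\cdots\nu_k\pi_k\,\nu\qquad(k\geq0),
$$
where the $\pi_i$ are nonnegative, the $\nu_i$ and $\nu$ are negative, and only $\pi_0$ and $\nu$ may be empty. All falls of $v$ are permitted if and only if
\begin{itemize}
\item no block has a double descent,
\item for $i\geq1$, the block $\nu_i$ has no initial descent and $\pi_i$ has no final descent, and
\item $\nu$ is empty, or has length at least two and no initial or final descent.
\end{itemize}
The descents of $v$ are those inside the blocks, together with one just before each nonempty negative block. By the table, the generating function for these words, each counted with the factor $u^{n-2\des(v)}$, is $\sum_k\cS_\x(\cA_\y\cA_\x)^k\cD_\y$. This is \eqref{typeB}.

Write $W_K=B_m\times\fS_{\mu_1}\times\cdots\times\fS_{\mu_r}$, where $\fS_{\mu_i}$ permutes the interval $O_i$ and $O_1<\cdots<O_r$. The module $\Ind_{W_K}^{B_n}1$ has characteristic $h_m(\x)\prod_ih_{\mu_i}(\x\y)$. So the dimension of the $W_K$-fixed space of a $B_n$-module is the sum of the coefficients, in its characteristic, of the monomials $x_0^m\prod_ix_i^{a_i}y_i^{b_i}$ with $a_i+b_i=\mu_i$. By Lemma \ref{fixed}, $\gamma_{B_n,j,K}$ thus counts the words with $m$ zeros and $\mu_i$ letters $\pm i$ that have $j$ descents and only permitted falls.

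Given any word with these multiplicities, replace its zeros by $1,\ldots,m$. If it has $b_i$ letters $-i$, replace them by the negatives of the $b_i$ smallest elements of $O_i$, and replace its letters $i$ by the other elements of $O_i$. Make each replacement increasing from left to right. This is a bijection onto $W^K$. It preserves the positions of the descents and of the negative letters, and hence the falls and the permitted falls. So $\gamma_{B_n,j,K}$ is the number of $w\in\widehat{W^K}$ with $\des(w)=j$.
\end{proof}

\begin{example}
Let $W=B_3$ and $K=\{1,2\}$, and write $\bar\imath$ for $-i$. Of the eight elements of $W^K$, only $23\bar1$ and $\bar23\bar1$ have a fall that is not permitted. The identity has no descent, and each of $\bar123$, $2\bar13$, $\bar2\bar13$, $3\bar2\bar1$ and $\bar3\bar2\bar1$ has one. Hence
$$
h_{P_W(K)}(t)=(1+t)^3+5t(1+t)=1+8t+8t^2+t^3.
$$
So $P_W(K)$ has $11$ facets. Indeed, it has one for each of the nine $\fS_3$-orbits of facets of $P_W$ and one for each of the two walls.
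\end{example}

\end{document}
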